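\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{times}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tfH}{\mathring{\nabla}^{2}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}

\title{A Short Proof of the Uniqueness of\\ Quasi-Spherical Static Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Harvie and Wang that every static vacuum metric
$u^{2}(\theta,r)dr^{2}+r^{2}g_{S^{n-1}}$ on $\Sph\times(r_{0},\infty)$ is a Schwarzschild metric.
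The main tool is an exact transport equation for the trace-free spherical Hessian of $u$.
It reduces the theorem to one energy estimate and one comparison of signs, in all dimensions
$n\geq 3$ at once.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $n\geq 3$. A \textit{static potential} on a Riemannian manifold $(M^{n},g)$ is a smooth
function $V>0$ such that
\begin{equation}\label{static}
\Hess_{g}V=V\Ric_{g},\qquad \Delta_{g}V=0,
\end{equation}
and $g$ is called \textit{static} when it has one. These are the vacuum Einstein equations for the
spacetime metric $-V^{2}d\tau^{2}+g$. The model solution is Schwarzschild space of mass $m\in\R$,
\begin{equation}\label{schwarzschild}
g_{m}=u_{m}^{2}dr^{2}+r^{2}g_{S^{n-1}},\qquad V_{m}=\frac{1}{u_{m}}=\sqrt{1-\frac{2m}{r^{n-2}}},
\end{equation}
defined for $r>r_{m}=\max\{2m,0\}^{1/(n-2)}$.

One way to recognize this model is through the Minkowski-type inequality
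\begin{equation}\label{minkowski}
\frac{1}{(n-1)|\Sph|}\int_{\Sigma}VH+2m\geq\left(\frac{|\Sigma|}{|\Sph|}\right)^{\frac{n-2}{n-1}}
\end{equation}
for an outer-minimizing boundary $\Sigma$, with mean curvature $H$, of an asymptotically flat static
manifold of mass $m$. Following work of Brendle-Hung-Wang \cite{BHW} in the anti-de Sitter setting,
Wei \cite{Wei} obtained \eqref{minkowski} in Schwarzschild space, and McCormick \cite{Mc} extended it
to static manifolds of dimension at most $7$. Harvie-Wang studied the equality case, first under
additional boundary conditions \cite{HW1} and then in general \cite{HW2}. By inverse mean curvature
flow, they show that equality forces the end of the manifold to be
\begin{equation}\label{qs}
\Sph\times(r_{0},\infty),\qquad g=u^{2}(\theta,r)dr^{2}+r^{2}g_{S^{n-1}},
\end{equation}
for some smooth $u>0$. These are the shear-free \textit{quasi-spherical metrics} of Bartnik \cite{B}.
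The scalar-flat ones form an infinite-dimensional family, by \cite{B} and Shi-Tam \cite{ST}. The main
theorem of \cite{HW2} classifies the static ones, and the purpose of this paper is to give a simpler
proof of it.

\begin{theorem}[Uniqueness of Quasi-Spherical Static Metrics, {\cite[Theorem 1.2]{HW2}}]\label{main}
Let $n\geq3$ and $r_{0}\geq0$, and let $V$ be a static potential for a metric of the form \eqref{qs}.
Then there is an $m\in\R$ with $r_{m}\leq r_{0}$ such that, after multiplying $V$ by a positive
constant,
\[
u=\left(1-\frac{2m}{r^{n-2}}\right)^{-1/2},\qquad V=\left(1-\frac{2m}{r^{n-2}}\right)^{1/2}
\qquad\text{on }\Sph\times(r_{0},\infty).
\]
\end{theorem}

\begin{remark}
Nothing is assumed about $u$ or $V$ as $r\to r_{0}$ or as $r\to\infty$. The normalization of $V$,
implicit in the statement in \cite{HW2}, is needed because \eqref{static} is linear in $V$.
\end{remark}

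Rigidity in \eqref{minkowski} \cite[Theorem 1.3]{HW2} and in Harvie's Penrose-type inequality
\cite{H} both rest on Theorem \ref{main}. Those deductions use only its statement, and we do not
revisit them.

\subsection{Methods and structure of the paper}

The only earlier proof that we know is in Sections 4--7 of \cite{HW2}. There $u$ and $V$ are expanded
at infinity as far as the order $r^{2-2n}$, separately for $n\geq4$ and for $n=3$, where logarithms
occur. The expansions rule out a dipole term $\xi(\theta)r^{1-n}$ in $u$. An iteration in H\"older
spaces then gives rotational symmetry for large $r$, and unique continuation carries it inward.

We keep one central idea of Harvie-Wang: the dipole $\xi$ is obstructed by the component of $\xi^{2}$
among the spherical harmonics of degree two. In place of the expansions, the iteration and the unique
continuation, we use the identity
\begin{equation}\label{key}
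\partial_{r}\left(r^{n-3}\,\frac{V^{2}}{u}\,\tfH u\right)
=-(n-1)\,r^{n-4}\,\frac{V}{u}\,(dV\otimes du)^{\circ}.
\end{equation}
Here $d$ and $\nabla$ are taken on the unit sphere, and a circle marks the trace-free part. The right
side is quadratic and contains only first derivatives. We integrate \eqref{key} from infinity and use
the result twice.

First, the scalar curvature equation is parabolic in $u$. Up to an integrable error, it dissipates the
energy $E(r)=r^{2n-2}\int_{\Sph}|du|^{2}$ only through $\tfH u$. By \eqref{key}, this dissipation is
too weak to drive a nonzero $E$ to zero. Second, \eqref{key} shows that the degree two part of $u$ is
asymptotically a \emph{negative} multiple of that of $\xi^{2}$, which the scalar curvature equation
forbids unless $\xi=0$. Hence $E\to0$, and so $E\equiv0$.

Section \ref{sec:equations} derives \eqref{key}. Section \ref{sec:asymptotics} contains the basic
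decay of $u$ and $V$ and the energy estimate. Section \ref{sec:dipole} shows that the dipole vanishes,
and Section \ref{sec:proof} concludes. No result of \cite{HW2} is assumed. The only outside analytic
input consists of the maximum principle and the standard interior estimates for linear elliptic and
parabolic equations.

\section{A transport equation in polar coordinates}\label{sec:equations}

From now on $u$ and $V$ are as in Theorem \ref{main}, and $\sigma=g_{S^{n-1}}$. The operators $d$,
$\nabla$, $\Delta$, the pointwise norm $|\cdot|$, the $L^{2}$ norm $\|\cdot\|$ and all integrals
without limits refer to $(\Sph,\sigma)$, with $r$ held fixed. For a $2$-tensor $B$ we put
$B^{\circ}=B-\frac{1}{n-1}(\operatorname{tr}_{\sigma}B)\sigma$, and we write
$\tfH f=(\nabla^{2}f)^{\circ}$. We first record the components of \eqref{static} that we need
(compare \cite{B} and \cite[Proposition 4.1]{HW2}).

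\begin{prop}
Let $F=u^{-1}\left(rV_{r}+(n-2)V\right)$. Then
\begin{align}
ru_{r}&=\frac{1}{n-1}u^{2}\Delta u+\frac{n-2}{2}(u-u^{3}),\label{scalar}\\
r\partial_{r}dV&=dV+F\,du,\label{mixed}\\
\frac{\nabla^{2}u}{u}+\frac{\nabla^{2}V}{V}
&=\frac{1}{u^{2}}\left(\frac{ru_{r}}{u}-\frac{rV_{r}}{V}+(n-2)(u^{2}-1)\right)\sigma.\label{tangential}
\end{align}
\end{prop}

\begin{proof}
The level sets of $r$ have unit normal $\nu=u^{-1}\partial_{r}$ and second fundamental form
$ru^{-1}\sigma$. With indices $a,b$ tangent to the sphere, the Gauss, Codazzi and Riccati equations
give
\begin{gather*}
\Ric_{ab}=-\frac{\nabla_{a}\nabla_{b}u}{u}+\left(\frac{ru_{r}}{u^{3}}+(n-2)(1-u^{-2})\right)\sigma_{ab},\\
\Ric_{ra}=\frac{(n-2)u_{a}}{ru},\qquad
\Ric(\nu,\nu)=-\frac{\Delta u}{r^{2}u}+\frac{(n-1)u_{r}}{ru^{3}},
\end{gather*}
while
\[
(\Hess_{g}V)_{ab}=\nabla_{a}\nabla_{b}V+\frac{rV_{r}}{u^{2}}\sigma_{ab},\qquad
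(\Hess_{g}V)_{ra}=V_{ra}-\frac{u_{a}V_{r}}{u}-\frac{V_{a}}{r}.
\]
By \eqref{static} the scalar curvature $r^{-2}\sigma^{ab}\Ric_{ab}+\Ric(\nu,\nu)$ is zero, which is
\eqref{scalar}. The $ra$- and $ab$-components of $\Hess_{g}V=V\Ric_{g}$ are \eqref{mixed} and
\eqref{tangential}.
\end{proof}

\begin{prop}[The Transport Equation]
The identity \eqref{key} holds.
\end{prop}

\begin{proof}
By \eqref{mixed}, $d(uF)=r\partial_{r}dV+(n-2)dV=(n-1)dV+F\,du$. Hence $dF=(n-1)u^{-1}dV$, and
applying $\nabla$ to \eqref{mixed} gives
\[
r\partial_{r}\nabla^{2}V=\nabla^{2}V+F\,\nabla^{2}u+\frac{n-1}{u}\,dV\otimes du.
\]
By \eqref{tangential} we have $\tfH u=-uV^{-1}\tfH V$, so the trace-free part of this equation is
\[
r\partial_{r}\tfH V+\left(\frac{rV_{r}}{V}+n-3\right)\tfH V=\frac{n-1}{u}\,(dV\otimes du)^{\circ}.
\]
After multiplication by $r^{n-4}V$ the left side becomes $\partial_{r}(r^{n-3}V\tfH V)$. Since
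$V\tfH V=-V^{2}u^{-1}\tfH u$, this is \eqref{key}.
\end{proof}

We close the section with some standard facts on the sphere. Let $\cH_{\ell}$ be the space of spherical
harmonics of degree $\ell$, on which $-\Delta$ has eigenvalue $\lambda_{\ell}=\ell(\ell+n-2)$, and let
$f_{\ell}$ be the $L^{2}$ projection of $f$ to $\cH_{\ell}$. Bochner's formula reads
\begin{equation}\label{bochner}
\begin{split}
\frac{n-1}{n-2}\int\langle\tfH f,\tfH\varphi\rangle
&=\int\Delta f\,\Delta\varphi-(n-1)\int\langle df,d\varphi\rangle\\
&=\sum_{\ell\geq2}\lambda_{\ell}(\lambda_{\ell}-n+1)\int f_{\ell}\,\varphi_{\ell}.
\end{split}
\end{equation}
In particular $\tfH$ annihilates $\cH_{1}$. Since $\lambda_{\ell}\geq2n$ for $\ell\geq2$, it also
follows that
\begin{equation}\label{gap}
\|d(f-f_{1})\|\leq\|\tfH f\|.
\end{equation}

\section{The asymptotics of $u$ and $V$}\label{sec:asymptotics}

Fix any $r_{1}>r_{0}$. All estimates below are for $r\geq r_{1}$. The constants, whether written as $C$
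or implied by $O(\cdot)$, may depend on $n$, $u$, $V$ and $r_{1}$.

\subsection{Basic decay}

The next two lemmas are known. For the first, see \cite{B} and \cite{ST}. For the second, see Miao-Tam
\cite{MT} and Huang-Martin-Miao \cite[Proposition B.4]{HMM}. We include proofs of the weak versions
that we use.

\begin{lemma}\label{udecay}
For all $i,j\geq0$ we have $|(r\partial_{r})^{i}\nabla^{j}(u-1)|\leq C_{ij}\,r^{2-n}$.
\end{lemma}

\begin{proof}
Each $u_{m}$ in \eqref{schwarzschild} solves \eqref{scalar}. In the variable $t=\log r$, the difference
$w=u-u_{m}$ therefore solves the linear parabolic equation
\begin{equation}\label{linear}
w_{t}=\frac{u^{2}}{n-1}\Delta w+\frac{n-2}{2}\left(1-u^{2}-uu_{m}-u_{m}^{2}\right)w.
\end{equation}
Choose $m_{-}$ and $m_{+}$ so that $u_{m_{-}}(r_{1})$ and $u_{m_{+}}(r_{1})$ are the minimum and
maximum of $u(\cdot,r_{1})$. Both functions are defined on $[r_{1},\infty)$, and the maximum principle
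gives $u_{m_{-}}\leq u\leq u_{m_{+}}$. Thus $u-1=O(r^{2-n})$.

For $m=0$ and $w=u-1$, equation \eqref{linear} is now uniformly parabolic with bounded coefficients.
The Krylov-Safonov estimate bounds a H\"older norm of $w$, and hence of the coefficients, on
$\Sph\times[t-1,t]$, uniformly for large $t$. Repeated use of the interior Schauder estimates then
bounds each derivative of $w$ at time $t$ by a constant times $\sup_{\Sph\times[t-1,t]}|w|$. (For both
estimates see \cite[Chapters IV and VII]{L}.)
\end{proof}

\begin{lemma}\label{Vdecay}
After multiplying $V$ by a positive constant, we have $V\to1$, $|dV|\to0$ and $F\to n-2$ uniformly as
$r\to\infty$.
\end{lemma}

\begin{proof}
Regard $g$ as the metric $\delta+(u^{2}-1)dr^{2}$ on $\{|x|>r_{0}\}\subset\R^{n}$, and let $D$ denote
its gradient. Take any points $x_{j}$ with $R_{j}=|x_{j}|\to\infty$. The functions
$V(R_{j}x)/V(x_{j})$ are static potentials for the metrics $\delta+(u^{2}(R_{j}x)-1)dr^{2}$, which
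converge to $\delta$ in $C^{\infty}_{\mathrm{loc}}(\R^{n}\setminus\{0\})$ by Lemma \ref{udecay}. These
functions are positive and harmonic, and each equals $1$ somewhere on the unit sphere. By the Harnack
inequality and Schauder estimates \cite[Chapters 6 and 8]{GT}, a subsequence converges in
$C^{2}_{\mathrm{loc}}(\R^{n}\setminus\{0\})$. The limit is affine by \eqref{static} and is nonnegative,
so it is constant. As the $x_{j}$ were arbitrary,
\begin{equation}\label{slow}
r|D\log V|_{g}\to0\qquad\text{uniformly as }r\to\infty.
\end{equation}

It follows that $C^{-1}r^{-1/4}\leq V\leq Cr^{1/4}$ and $|DV|_{g}\to0$. Lemma \ref{udecay} gives
$|\Ric_{g}|_{g}\leq Cr^{-n}$, so $|\Hess_{g}V|_{g}\leq Cr^{1/4-n}$. Integrating along rays from
infinity, we get $|DV|_{g}\leq Cr^{5/4-n}$ and then $|D\log V|_{g}\leq Cr^{-3/2}$. Thus
$\log V(\cdot,r)$ converges uniformly, and the limit is constant by \eqref{slow}. Normalize it to be
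$0$. The claims on $dV$ and $F$ now follow from \eqref{slow}.
\end{proof}

\subsection{The energy estimate}

We keep this normalization of $V$. Equation \eqref{mixed} says that
$\partial_{r}(r^{-1}dV)=r^{-2}F\,du$. By the two lemmas, $r^{-1}dV$ and $r^{n-3}\tfH u$ tend to zero,
so we may integrate this equation and \eqref{key} from infinity:
\begin{align}
dV&=-r\int_{r}^{\infty}F\,du\;\rho^{-2}\,d\rho,\label{dV}\\
\tfH u&=(n-1)\,r^{3-n}\,\frac{u}{V^{2}}\int_{r}^{\infty}\frac{V}{u}\,(dV\otimes du)^{\circ}\,
\rho^{n-4}\,d\rho.\label{hessu}
\end{align}
The integrands are evaluated at $(\theta,\rho)$.

\begin{prop}\label{energy}
The function $E(r)=r^{2n-2}\|du\|^{2}$ satisfies $|E'|\leq Cr^{-2}E$ on $[r_{1},\infty)$. Moreover,
\begin{equation}\label{rates}
\|du\|\leq Cr^{1-n},\qquad\|\tfH u\|\leq Cr^{-n}.
\end{equation}
\end{prop}

\begin{proof}
Multiplying \eqref{scalar} by $-\Delta u$ and integrating gives
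\[
\frac{r}{2}\frac{d}{dr}\|du\|^{2}
=-\frac{1}{n-1}\int u^{2}(\Delta u)^{2}+\frac{n-2}{2}\int(1-3u^{2})|du|^{2}.
\]
Write $\int u^{2}(\Delta u)^{2}=\kappa\|\Delta u\|^{2}$, where $\kappa(r)$ lies between the extreme
values of $u^{2}(\cdot,r)$. Then $\kappa>0$, and both $\kappa$ and $u^{2}$ are $1+O(r^{-1})$. By
\eqref{bochner}, $\frac{1}{n-1}\|\Delta u\|^{2}=\|du\|^{2}+\frac{1}{n-2}\|\tfH u\|^{2}$. The right side
above thus equals $-(n-1+O(r^{-1}))\|du\|^{2}-\frac{\kappa}{n-2}\|\tfH u\|^{2}$, that is,
\begin{equation}\label{Eprime}
E'=O(r^{-2})\,E-\frac{2\kappa}{n-2}\,r^{2n-3}\,\|\tfH u\|^{2}.
\end{equation}
Dropping the last term and integrating, we find $E(\rho)\leq CE(r)$ whenever $\rho\geq r\geq r_{1}$.
This gives the first bound in \eqref{rates}, and also $\|du\|(\rho)\leq C\|du\|(r)$.

Since $|du|\leq Cr^{2-n}$, formula \eqref{dV} gives $|dV|\leq Cr^{2-n}$ pointwise. Taking $L^{2}$ norms
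in \eqref{hessu}, we obtain
\[
\|\tfH u\|(r)\leq Cr^{3-n}\int_{r}^{\infty}\|du\|(\rho)\,\rho^{-2}\,d\rho\leq Cr^{-1}\|du\|(r).
\]
This gives the second bound in \eqref{rates}, and it shows that the last term of \eqref{Eprime} is
$O(r^{-3})E$.
\end{proof}

\section{Vanishing of the dipole at the order $r^{1-n}$}\label{sec:dipole}

As in the monotonicity formula of \cite{ST}, we divide \eqref{scalar} by $-u^{2}$ to put it in the form
\[
r\partial_{r}(u^{-1})=-\frac{1}{n-1}\Delta u+\frac{n-2}{2}(u-u^{-1}).
\]
For $\varphi\in\cH_{\ell}$ with $\ell\geq1$, the moments $P(r)=\int u\varphi$ and
$N(r)=\int u^{-1}\varphi$ therefore satisfy
\begin{equation}\label{momentODE}
rN'=\left(\frac{\lambda_{\ell}}{n-1}+\frac{n-2}{2}\right)P-\frac{n-2}{2}N.
\end{equation}
Let $\bar u(r)=1+O(r^{-1})$ be the mean of $u(\cdot,r)$, and let $v=u-\bar u$. Since
$u+\bar u^{2}u^{-1}=2\bar u+u^{-1}v^{2}$ and $\int\varphi=0$, we also have
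\begin{equation}\label{momentsum}
P+\bar u^{2}N=\int\frac{v^{2}}{u}\,\varphi.
\end{equation}
We use these two identities with $\ell=1$ to define the dipole, and with $\ell=2$ to show that it
vanishes.

\begin{lemma}\label{dipole}
There is a $\xi\in\cH_{1}$ such that $r^{n-1}du\to d\xi$ and $r^{n-1}v\to\xi$ in $L^{2}$ as
$r\to\infty$.
\end{lemma}

\begin{proof}
Let $\varphi\in\cH_{1}$. By \eqref{rates} and the Poincar\'e inequality, $\|v\|$ and $P$ are
$O(r^{1-n})$. Hence \eqref{momentsum} gives $N=-P+O(r^{-n})$, and \eqref{momentODE} becomes
$rN'=-(n-1)N+O(r^{-n})$. Thus $(r^{n-1}N)'=O(r^{-2})$, so $r^{n-1}N$ and $r^{n-1}P$ converge. As
$\varphi$ was arbitrary, the projection of $r^{n-1}u$ to the finite-dimensional space $\cH_{1}$ has a
limit $\xi$. By \eqref{gap} and \eqref{rates}, the other modes contribute $O(r^{-1})$ to $r^{n-1}du$ in
$L^{2}$. This proves the first limit, and the second follows from the Poincar\'e inequality.
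\end{proof}

\begin{prop}\label{nodipole}
We have $\xi=0$.
\end{prop}

\begin{proof}
Write $\xi(\theta)=\langle z,\theta\rangle$ with $z\in\R^{n}$, and take
$\varphi=\xi^{2}-\frac{1}{n}|z|^{2}\in\cH_{2}$. Then
\[
\tfH\varphi=2(d\xi\otimes d\xi)^{\circ},\qquad q:=\int\xi^{2}\varphi=\|\varphi\|^{2}.
\]
We will use three times the following fact: if $s>0$ and a continuous function with values in a Banach
space satisfies $r^{s+1}f(r)\to f_{\infty}$, then
$r^{s}\int_{r}^{\infty}f(\rho)\,d\rho\to f_{\infty}/s$.

By Lemmas \ref{Vdecay} and \ref{dipole}, the fact applies to \eqref{dV} with $s=n$, and it gives
\[
r^{n-1}dV\to-\frac{n-2}{n}\,d\xi\qquad\text{in }L^{2}.
\]
Hence $r^{2n-2}(dV\otimes du)^{\circ}\to-\frac{n-2}{2n}\tfH\varphi$ in $L^{1}$. Applying the fact to
\eqref{hessu} with $s=n+1$, we get
\[
r^{2n-2}\,\tfH u\to-c\,\tfH\varphi\qquad\text{in }L^{1},\qquad c=\frac{(n-1)(n-2)}{2n(n+1)}>0.
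\]
Pairing with $\tfH\varphi$ and using \eqref{bochner} on both sides shows that
\begin{equation}\label{sign}
p:=\lim_{r\to\infty}r^{2n-2}P=-cq\leq0.
\end{equation}

Now \eqref{momentsum} and Lemma \ref{dipole} give $r^{2n-2}N\to q-p$. By \eqref{momentODE} with
$\lambda_{2}=2n$, the function $r^{2n-1}N'$ converges too. Applying the fact to
$N=-\int_{r}^{\infty}N'\,d\rho$ with $s=2n-2$, we find
\[
-(2n-2)(q-p)=\left(\frac{2n}{n-1}+\frac{n-2}{2}\right)p-\frac{n-2}{2}(q-p),
\]
which simplifies to
\begin{equation}\label{balance}
\frac{3n-2}{2}\,q=\frac{n(n-3)}{n-1}\,p.
\end{equation}
Since $n\geq3$, the right side is nonpositive by \eqref{sign}. Thus $q=0$, so $\xi^{2}$ is constant.
As $\xi$ vanishes somewhere on the sphere, $\xi=0$.
\end{proof}

\begin{remark}
The factor $-\frac{n-2}{n}$ agrees with \cite[Lemma 6.2]{HW2}, and for $n\geq4$ the relation
\eqref{balance} agrees with the coefficient computed in \cite[Lemma 5.5]{HW2}. The factor $n-3$
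accounts for the logarithm in their three-dimensional expansion. Here the limit $p$ is supplied by
\eqref{key}, so we never divide by $n-3$.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

By Lemma \ref{dipole} and Proposition \ref{nodipole}, $E(\rho)\to0$ as $\rho\to\infty$. Integrating
the inequality $E'\geq-Cr^{-2}E$ of Proposition \ref{energy} gives
\[
E(r)\leq e^{C/r_{1}}E(\rho)\qquad\text{for }\rho\geq r\geq r_{1},
\]
so $E\equiv0$ on $[r_{1},\infty)$. Since $r_{1}>r_{0}$ was arbitrary, $du=0$ everywhere, and then
$dV=0$ by \eqref{dV}.

Equation \eqref{scalar} now reads $2ru_{r}/u=(n-2)(1-u^{2})$, which says that $r^{n-2}(1-u^{-2})$ is a
constant $2m$. Hence $u=u_{m}$, and $r_{0}\geq r_{m}$ because $u^{-2}>0$ on $(r_{0},\infty)$. Finally,
the left side of \eqref{tangential} vanishes, so
\[
\frac{rV_{r}}{V}=\frac{ru_{r}}{u}+(n-2)(u^{2}-1)=-\frac{ru_{r}}{u}.
\]
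Thus $uV$ is constant. Its limit at infinity is $1$, and therefore $V=V_{m}$. \qed

\end{document}
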